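\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Deterministic $O(n^{4/3})$-Time Algorithm\\ for Distance Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance selection problem is to find, for $n$ points in the plane and a rank $K$, the $K$-th smallest interpoint distance. Wang (2026) recently solved it deterministically in $O(n^{4/3})$ time. We give a much shorter proof of this theorem. Our algorithm alternates two operations on a family of bicliques: it brackets the answer using a constant-size sample of each biclique, and it uses cuttings to discard pairs outside the bracket. It needs no decision procedure, exact or approximate, no expanders, and no precomputed decision trees. The same two operations yield Wang's bound of $O(m^{2/3}n^{2/3}+m\log^2n+n\log^2m)$ for selection among the distances between two sets of $m$ and $n$ points.
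\end{abstract}

\section{Introduction}

The input to the \emph{distance selection problem} is a set $P$ of $n$ points in the plane and an integer $1\le K\le\binom n2$. The output is the $K$-th smallest of the $\binom n2$ distances determined by $P$, counted with multiplicity. In the \emph{bichromatic} version we select among the $mn$ distances between a set $A$ of $m$ points and a set $B$ of $n$ points. The first problem is the special case $A=B=P$ with rank $n+2K$.

Chazelle~\cite{Ch85} broke the quadratic barrier for this problem. After work of Agarwal, Aronov, Sharir, and Suri~\cite{AASS}, the deterministic bound was lowered to $O(n^{4/3}\log^{8/3}n)$ by Goodrich~\cite{Go}, to $O(n^{4/3}\log^2n)$ by Katz and Sharir~\cite{KS}, and to $O(n^{4/3}\log n)$ by Wang and Zhao~\cite{WZ}. With randomization, Chan and Zheng~\cite{CZ} reached $O(n^{4/3})$ expected time.

Wang~\cite{Wa26} recently matched this bound deterministically, and his is the only such algorithm we know of. It runs the expander-based search of~\cite{KS,WZ} in $O(\log^*n)$ phases and rests on three new constructions: approximate counting, which yields a ``quasi-decision'' procedure; a representation of a constant fraction of the candidate distances by ``capture cells''; and an implicit biclique partition for the final enumeration. Each of the three invokes the decision tree framework of~\cite{CZ}.

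\paragraph{Our result.}
We give a simpler proof of both of Wang's bounds: $O(n^{4/3})$ for $m=n$ (Theorem~\ref{thm:main}), and $O(m^{2/3}n^{2/3}+m\log^2n+n\log^2m)$ in general (Theorem~\ref{thm:asym}). The geometric results we import are hierarchical cuttings, constant-size $\eps$-approximations, and the bound on the number of sign patterns of polynomials.

\subsection{Our techniques}

Matou\v sek's recursion for Hopcroft's problem~\cite{Ma93}, in the form given in~\cite{CZ}, replaces an $s\times s$ problem by $O(r^4)$ problems of size $(s/r^3)\times(s/r^3)$. We show that selection admits the same recursion at the same cost, provided that the subproblems are kept together as one family with one target rank.

\paragraph{Two operations.}
\emph{Pruning} (Lemma~\ref{lem:prune}) takes an interval that contains the answer and $W$ distances in all. It produces bicliques that contain these $W$ pairs and only $O(W)$ others, along with the exact rank of the answer among them. \emph{Narrowing} (Lemma~\ref{lem:narrow}) samples each biclique and reads off an interval that contains the answer and about $\eps W$ distances. Since the rank is known, the new interval never has to be tested.

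The main difference from~\cite{KS,WZ,Wa26} is that our bicliques may contain pairs outside the interval. One family then serves for counting, for sampling, and for the final enumeration. The cost of a round grows geometrically as $W$ shrinks, so the last round dominates.

\paragraph{Point location.}
As in Hopcroft's problem, point location costs an extra logarithmic factor. After two levels of recursion the bicliques are so small that their combinatorial types repeat many times. We guess each location from the bicliques already processed and check the guess in constant time. Few guesses are wrong (Lemma~\ref{lem:guess}).

\paragraph{Origins of the ideas.}
Searching over bicliques obtained from cuttings of annuli comes from~\cite{KS,WZ}. Increasing the accuracy as the search proceeds is central to~\cite{Wa26} and appeared earlier in slope selection~\cite{CSSS,BC}. Bracketing by two sample quantiles is due to Floyd and Rivest~\cite{FR} and was applied to distances in~\cite{CZ}; deterministic relatives are~\cite{MP,FJ}. Products of $\eps$-approximations are studied in~\cite{BCM}. That a small number of combinatorial types lets one save a logarithm is the insight of Fredman~\cite{Fr} and of Chan and Zheng~\cite{CZ}. We implement it by the halving rule of online learning~\cite{Li} on a trie of past outcomes; such tries also occur in self-improving algorithms~\cite{CCJW}.

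\paragraph{Outline.}
Section~\ref{sec:pre} gives the definitions and the imported facts. Sections~\ref{sec:narrow} and~\ref{sec:prune} present the two operations. Section~\ref{sec:select} combines them for $m=n$, and Section~\ref{sec:asym} does so for general $m$ and $n$.

\section{Preliminaries}\label{sec:pre}

We work on a real RAM, and $\log z$ stands for $\max\{1,\log_2z\}$. Let $S$ be the multiset of distances between $A$ and $B$, and let $\delta^*$ be its $K$-th smallest element. The algorithm inspects the input only through \emph{comparisons}. A comparison finds the sign of a polynomial, taken from a fixed finite list, at $O(1)$ numbers, each of which is a point coordinate or an interval endpoint.

Standard symbolic perturbation~\cite{Yap} therefore lets us assume general position at a constant-factor cost. In particular, the distances are positive and distinct. A pair of rank $K$ after an infinitesimal perturbation realizes the $K$-th smallest original distance, so nothing is lost. All intervals are open, and each endpoint is $0$, $\infty$, or a distance of $S$ moved outward by a further infinitesimal. Thus \emph{no endpoint belongs to $S$}.

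A \emph{biclique} is a set of pairs $X\times Y$, where one of the nonempty sets $X,Y$ lies in $A$ and the other in $B$. For a family $\Gamma$ of bicliques, $S(\Gamma)$ denotes the set of distances of its pairs.

\begin{definition}[Instance]
Let $x$ and $y$ be powers of $2$. An \emph{$(N,x,y)$-instance} is a family $\Gamma$ of at most $N$ bicliques $X\times Y$ with $|X|\le x$ and $|Y|\le y$, no two sharing a pair, together with an integer $k$ such that $\delta^*$ is the $k$-th smallest element of $S(\Gamma)$.
\end{definition}

Exchanging the two sides of every biclique turns an $(N,x,y)$-instance into an $(N,y,x)$-instance. Linear-time selection~\cite{BFPRT} finds $\delta^*$ from either in $O(Nxy)$ time.

\paragraph{Cuttings.}
A \emph{cell} is a possibly unbounded pseudo-trapezoid, with vertical sides and with arcs of the given circles as its top and bottom. A circle \emph{crosses} a cell if it meets the cell's interior. We use Chazelle's hierarchical cuttings~\cite{Ch93}, in the version for circles given in~\cite[Theorem~12 of the arXiv version]{Wa23}.

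\begin{fact}\label{fact:cut}
Given at most $h$ circles and $1\le r\le h$, one can deterministically build in $O(hr)$ time a tree of $O(r^2)$ cells, of constant degree and height $O(\log r)$, with the following properties. The root is the plane, and the children of a cell subdivide it. Each leaf is crossed by at most $h/r$ circles. The total number of crossings between circles and cells of the tree is $O(hr)$.
\end{fact}

The construction repeatedly picks a subset of the circles on combinatorial grounds and forms its vertical decomposition inside a cell. Each cell is thus specified by $O(1)$ circles, and the circles are inspected only through comparisons on their centers and radii.

A \emph{point location} finds the leaf containing a point that lies on none of the circles. A point on a vertical side is assigned to the cell on its right, so the answer is unique. Descending the tree finds it in $O(\log r)$ time, and a proposed answer can be checked in $O(1)$ time.

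\paragraph{Samples and sign patterns.}
We need two more classical results.

\begin{fact}[\cite{Ma95,CM}]\label{fact:approx}
Fix $\eps>0$. Given a nonempty planar point set $X$, one can deterministically compute in $O(|X|)$ time an \emph{$\eps$-approximation} of size $O(1)$, that is, a nonempty $X'\subseteq X$ such that every closed disk $D$ satisfies
\[
\left|\frac{|X\cap D|}{|X|}-\frac{|X'\cap D|}{|X'|}\right|\le\eps .
\]
\end{fact}

\begin{fact}[\cite{War,PR}]\label{fact:signs}
Any $p$ real polynomials of bounded degree in $v$ variables realize at most $(O(p))^v$ sign vectors in $\{-,0,+\}^p$.
\end{fact}

\section{Narrowing the interval}\label{sec:narrow}

The first operation brackets $\delta^*$ in time proportional to the description of an instance.

\begin{lemma}[Narrowing]\label{lem:narrow}
Fix $\eps>0$. Given an $(N,x,y)$-instance $\Gamma$, one can compute in $O(N(x+y))$ time an interval $J$ with $\delta^*\in J$ and $|S(\Gamma)\cap J|\le\eps Nxy+2$.
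\end{lemma}

\begin{proof}
Let $k$ be the rank stored with $\Gamma$, and put $w=|S(\Gamma)|\le Nxy$ and $\Delta=\eps w/4$. For each $X\times Y\in\Gamma$, compute $(\eps/8)$-approximations $X'$ of $X$ and $Y'$ of $Y$, and give each pair of $X'\times Y'$ the weight $|X||Y|/(|X'||Y'|)$. This takes $O(N(x+y))$ time and yields $O(N)$ sample pairs of total weight $w$.

Fix $\delta$, and let $f(X,Y)$ be the fraction of pairs of $X\times Y$ at distance at most $\delta$. This is the average, over $b\in Y$, of the fraction of $X$ in the disk of radius $\delta$ around $b$. Hence $|f(X,Y)-f(X',Y)|\le\eps/8$. In the same way, $|f(X',Y)-f(X',Y')|\le\eps/8$. Let $F(\delta)$ be the number of elements of $S(\Gamma)$ that are at most $\delta$, and let $\hat F(\delta)$ be the weight of the sample pairs at distance at most $\delta$. Multiplying by $|X||Y|$ and summing over $\Gamma$ gives
\[
|F(\delta)-\hat F(\delta)|\le\Delta\qquad\text{for every }\delta .
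\]

For $0<z\le w$, let $\delta_z$ be the least sample distance with $\hat F(\delta_z)\ge z$. Weighted selection finds it in $O(N)$ time. Just below $\delta_z$ we have $\hat F<z$, and $F$ jumps by one at $\delta_z$. So the rank $F(\delta_z)$ of $\delta_z$ in $S(\Gamma)$ satisfies
\begin{equation}\label{eq:rank}
z-\Delta\le F(\delta_z)<z+\Delta+1 .
\end{equation}

Let $J$ be $[\delta_{k-\Delta},\delta_{k+\Delta}]$, widened infinitesimally. If $k-\Delta\le0$, use $0$ as the left endpoint, and if $k+\Delta>w$, use $\infty$ as the right endpoint. Since ranks are integers, \eqref{eq:rank} gives $F(\delta_{k-\Delta})\le k\le F(\delta_{k+\Delta})$ whenever these values are defined. Thus $\delta^*\in J$. In all cases the ranks of the elements of $S(\Gamma)\cap J$ lie in $[k-2\Delta,\,k+2\Delta+1)$, so there are at most $4\Delta+2=\eps w+2$ of them.
\end{proof}

\section{Pruning the bicliques}\label{sec:prune}

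The second operation uses a narrow interval to pass to smaller bicliques.

\begin{lemma}[Pruning]\label{lem:prune}
There is an integer constant $c\ge1$ for which the following holds. Let $\Gamma$ be an $(N,x,y)$-instance, let $r$ be a power of $2$ with $r\le x$ and $r^2\le y$, and let $I$ be an interval with
\[
\delta^*\in I\qquad\text{and}\qquad|S(\Gamma)\cap I|\le Nxy/r .
\]
Then one can compute a $(cNr^2,\,x/r,\,y/r^2)$-instance $\Gamma'$ with $S(\Gamma')\cap I=S(\Gamma)\cap I$, using $O(N(xr+y))$ time plus at most $Ny$ point locations in trees of height $O(\log r)$.
\end{lemma}

\begin{proof}
Write $I=(\alpha,\beta)$. Each biclique $X\times Y\in\Gamma$ is processed on its own, as follows.

\emph{Ordering $Y$.}
Draw the circles of radii $\alpha$ and $\beta$ around each point of $X$, omitting radii $0$ and $\infty$. Apply Fact~\ref{fact:cut} with $h=2x$. Locate the points of $Y$, none of which lies on a circle, and list them leaf by leaf in depth-first order. For every cell $\sigma$, the points in the leaves under $\sigma$ form a contiguous sublist $Y(\sigma)$, whose ends we record. Apart from the point locations, this takes $O(xr+y)$ time.

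\emph{Runs.}
For each $a\in X$, explore the tree from the root, stopping at leaves and at cells crossed by neither circle of $a$. The nonempty lists $Y(\sigma)$ of the stopping cells partition $Y$. Call them the \emph{runs} of $a$. Every visited cell other than the root has a crossed parent. Hence all points of $X$ together have $O(xr)$ runs, found in $O(xr)$ time.

If neither circle of $a$ crosses $\sigma$, then the distances from $a$ to $Y(\sigma)$ are all below $\alpha$, all above $\beta$, or all in $I$, and testing one point tells which. Call the run \emph{near} in the first case and \emph{far} in the second. All other runs, including those of crossed leaves, are \emph{active}. If $b$ lies in an active run of $a$, then either their distance is in $I$ or a circle of $a$ crosses the leaf of $b$. So, over all of $\Gamma$, the total length of the active runs is at most
\begin{equation}\label{eq:active}
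|S(\Gamma)\cap I|+Ny\cdot 2x/r\le 3Nxy/r .
\end{equation}

\emph{Groups.}
Cut the list $Y$ into at most $r^2$ \emph{groups} of $g=y/r^2$ consecutive points, the last possibly shorter. A point $a\in X$ \emph{drops} a group $G$ if $G$ lies within a single near or far run of $a$. Otherwise $a$ \emph{keeps} $G$. A near or far run of $a$ meets at most two groups that $a$ keeps, one at each end. An active run of length $\lambda$ meets at most $2+\lambda/g$ groups. By~\eqref{eq:active}, the number of kept combinations $(a,G)$ over all of $\Gamma$ is at most
\[
O(Nxr)+\frac{3Nxy}{rg}=O(Nxr).
\]
We list them from the ends of the runs within the same time bound. We also compute, in $O(1)$ time per run, the total number $\ell$ of point pairs dropped in near runs.

\emph{The new instance.}
For each group $G$, split the points that keep $G$ into sets $Z$ of size $x/r$, the last possibly smaller, and put each $Z\times G$ into $\Gamma'$. This gives at most $Nr^2+O(Nxr)/(x/r)=O(Nr^2)$ bicliques, no two sharing a pair. Writing them down takes $O(Nr^2(x/r+y/r^2))=O(N(xr+y))$ time. The pairs of $\Gamma$ missing from $\Gamma'$ are the dropped ones. Exactly $\ell$ of these have distance below $\alpha$, and the rest have distance above $\beta$. Hence $S(\Gamma')\cap I=S(\Gamma)\cap I$, and if $\delta^*$ has rank $k$ in $S(\Gamma)$, it has rank $k-\ell$ in $S(\Gamma')$.
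\end{proof}

\section{Distance selection}\label{sec:select}

We first combine the two operations into one recursive step. We then speed up its point locations for tiny bicliques, and finally apply the step three times.

\subsection{The recursive step}

\begin{lemma}[Reduction]\label{lem:reduce}
Let $s\ge t$ be powers of $8$, and let $R=(s/t)^{1/3}$. An $(N,s,s)$-instance can be turned into a $(c^2NR^4,t,t)$-instance using $O(NsR)$ time plus $O(NsR)$ point locations, and hence in $O(NsR\log s)$ time.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the given instance. We perform one round for each $r=1,2,4,\dots,R$, always starting from $\Gamma$. At the start of round $r$ we have an interval $I$ with
\begin{equation}\label{eq:inv}
\delta^*\in I\qquad\text{and}\qquad|S(\Gamma)\cap I|\le Ns^2/r^2 .
\end{equation}
For $r=1$ take $I=(0,\infty)$. Round $r$ has three steps.
\begin{enumerate}
\item Prune $\Gamma$ with $I$ and $r$, and exchange sides. The result is a $(cNr^2,\,s/r^2,\,s/r)$-instance.
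\item Prune this instance with $I$ and $r$. The result is a $(c^2Nr^4,\,s/r^3,\,s/r^3)$-instance $\Gamma_r$.
\item If $r=R$, return $\Gamma_r$. Otherwise apply Lemma~\ref{lem:narrow} to $\Gamma_r$ with $\eps=1/(8c^2)$, obtaining an interval $J$, and replace $I$ by $I\cap J$.
\end{enumerate}

Both uses of Lemma~\ref{lem:prune} are valid. The conditions on $r$ follow from $r^3\le s$. The first use allows $Ns^2/r$ distances in $I$ and the second allows $cNs^2/r^2$, so~\eqref{eq:inv} suffices for both. Pruning preserves the distances in $I$, so in Step~3
\[
|S(\Gamma)\cap I\cap J|\le|S(\Gamma_r)\cap J|\le\frac{Ns^2}{8r^2}+2\le\frac{Ns^2}{(2r)^2}.
\]
The last inequality holds because $r<R$ implies $s\ge8r^3$. This proves~\eqref{eq:inv} for the next round.

Each step of round $r$ takes $O(Nsr)$ time, and the round makes at most $Ns+cNsr$ point locations. Summing over $r=1,2,4,\dots,R$ proves the lemma.
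\end{proof}

\subsection{Point location in tiny bicliques}

\begin{lemma}[Guessing]\label{lem:guess}
The algorithm of Lemma~\ref{lem:reduce}, including its point locations, can be implemented in $O(NsR+Ns\log^3s)+2^{O(s\log s)}$ time.
\end{lemma}

\begin{proof}
Fix a round. Pruning treats each biclique separately, so we may take the bicliques $X\times Y$ of $\Gamma$ one at a time and carry each through Steps~1 and~2. Number the leaves of every cutting tree in depth-first order. The \emph{transcript} of $X\times Y$ is the sequence of leaf numbers returned by the point locations made during its processing. It has length $s^{O(1)}$.

The processing is deterministic and inspects only the coordinates of $X\cup Y$ and the endpoints of $I$. There are $s^{O(1)}$ possible comparisons on these at most $4s+2$ numbers. Their outcomes, together with $|X|$ and $|Y|$, determine the transcript. By Fact~\ref{fact:signs}, the number $M$ of distinct transcripts in the round is at most $2^{O(s\log s)}$.

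We store the distinct transcripts seen so far in a trie, initially empty. Each node has an array of children indexed by leaf number, a count of the stored transcripts passing through it, and a mark on a child of largest count. While processing a biclique, we follow its answers down the trie. At each point location we first guess the leaf number of the marked child, and check in $O(1)$ time whether that leaf exists and contains the point. If the guess is wrong, or the trie offers none, we locate the point in the ordinary way in $O(\log s)$ time. The answers are unique, so guessing does not change the transcript. If the transcript turns out to be new, we insert it and update the counts and marks along its path.

At most $M$ bicliques have a new transcript, and each costs $s^{O(1)}$ time. For any other biclique, the count at the current node starts at $M$ or less, never increases, and stays positive. A wrong guess leads to an unmarked child, whose count is at most half that of its parent. So this biclique causes at most $\log M=O(s\log s)$ wrong guesses.

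Beyond $O(1)$ time per point location, the round therefore spends $O(Ns\log^2s)+2^{O(s\log s)}$ time on point locations and the trie. There are $O(\log s)$ rounds.
\end{proof}

\subsection{Wrapping up}

We state the result for $N$ bicliques, as Section~\ref{sec:asym} needs this form.

\begin{theorem}\label{thm:main}
Given an $(N,n,n)$-instance, one can find $\delta^*$ deterministically in $O(Nn^{4/3})$ time. In particular, the $K$-th smallest distance between two sets of $n$ points in the plane, or within one such set, can be found deterministically in $O(n^{4/3})$ time.
\end{theorem}

\begin{proof}
As $n$ is only an upper bound, we may round it up to a power of $8$. We may assume that $n$ exceeds a suitable constant, since otherwise direct selection takes $O(N)$ time. Choose powers of $8$ with
\[
n\ge s_1\ge s_2,\qquad s_1=\Theta(\log^3n),\qquad s_2=\Theta(\log^3s_1).
\]
Apply Lemma~\ref{lem:reduce} with $(s,t)=(n,s_1)$, then $(s_1,s_2)$, then $(s_2,1)$, using Lemma~\ref{lem:guess} the third time.

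Put $U=Nn^{4/3}$. An application that starts with $O(U/s^{4/3})$ bicliques ends with $O(U/t^{4/3})$ bicliques, and the term $NsR$ of the two lemmas becomes $O(U/t^{1/3})$. The three applications thus take time
\[
O\!\left(\frac{U\log n}{s_1^{1/3}}\right),\qquad
O\!\left(\frac{U\log s_1}{s_2^{1/3}}\right),\qquad
O\!\left(U+\frac{U\log^3s_2}{s_2^{1/3}}\right)+2^{O(s_2\log s_2)} .
\]
Since $s_2=O((\log\log n)^3)$, the exponential term is $O(n)$, and all three bounds are $O(U)$. We are left with an $(O(U),1,1)$-instance, from which linear-time selection finds $\delta^*$.

For the second statement, use the single biclique $A\times B$ with $k=K$.
\end{proof}

\section{The asymmetric case}\label{sec:asym}

\begin{theorem}\label{thm:asym}
The $K$-th smallest distance between a set of $m$ points and a set of $n$ points in the plane can be found deterministically in $O(m^{2/3}n^{2/3}+m\log^2n+n\log^2m)$ time.
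\end{theorem}

\begin{proof}
By symmetry and rounding up, assume that $8\le m\le n$ are powers of $8$. Let $R=\min\{m,n/m\}$, so that $R\le m$, $R^2\le n$, and $mR\le n$. We run the loop of Lemma~\ref{lem:reduce} with one pruning per round. Round $r=1,2,4,\dots,R$ starts with an interval $I$ that contains $\delta^*$ and satisfies $|S\cap I|\le mn/r$. Initially $I=(0,\infty)$.

In round $r$, prune the $(1,m,n)$-instance $\{A\times B\}$ with $I$ and $r$, obtaining a $(cr^2,\,m/r,\,n/r^2)$-instance $\Gamma_r$. If $r<R$, apply Lemma~\ref{lem:narrow} to $\Gamma_r$ with $\eps=1/(4c)$, and replace $I$ by its intersection with the resulting interval $J$. Since $mn/r\ge8$,
\[
|S\cap I\cap J|\le|S(\Gamma_r)\cap J|\le\frac{mn}{4r}+2\le\frac{mn}{2r},
\]
as the next round requires. With ordinary point location, a round takes $O(mr+n\log r)=O(n\log m)$ time. So we obtain $\Gamma_R$ in $O(n\log^2m)$ time.

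If $n\ge m^2$, then $R=m$ and $\Gamma_R$ has at most $cn$ pairs. We select among them directly.

If $n<m^2$, then $R=n/m$ and $\Gamma_R$ is a $(cR^2,q,q)$-instance with $q=m^2/n$. Theorem~\ref{thm:main} solves it in $O(R^2q^{4/3})=O(m^{2/3}n^{2/3})$ time.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AASS} P.~K. Agarwal, B.~Aronov, M.~Sharir, and S.~Suri. Selecting distances in the plane. \emph{Algorithmica}, 9:495--514, 1993.

\bibitem{BFPRT} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan. Time bounds for selection. \emph{J. Comput. Syst. Sci.}, 7:448--461, 1973.

\bibitem{BC} H.~Br\"onnimann and B.~Chazelle. Optimal slope selection via cuttings. \emph{Comput. Geom.}, 10:23--29, 1998.

\bibitem{BCM} H.~Br\"onnimann, B.~Chazelle, and J.~Matou\v sek. Product range spaces, sensitive sampling, and derandomization. \emph{SIAM J. Comput.}, 28:1552--1575, 1999.

\bibitem{CZ} T.~M. Chan and D.~W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. \emph{ACM Trans. Algorithms}, 20(3), Article~24. arXiv:2111.03744.

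\bibitem{Ch85} B.~Chazelle. New techniques for computing order statistics in Euclidean space. In \emph{Proc. 1st Symposium on Computational Geometry}, pages 125--134, 1985.

\bibitem{Ch93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9:145--158, 1993.

\bibitem{CM} B.~Chazelle and J.~Matou\v sek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 21:579--597, 1996.

\bibitem{CCJW} S.-W. Cheng, M.-K. Chiu, K.~Jin, and M.~T. Wong. A generalization of self-improving algorithms. arXiv:2003.08329, 2020.

\bibitem{CSSS} R.~Cole, J.~S. Salowe, W.~L. Steiger, and E.~Szemer\'edi. An optimal-time algorithm for slope selection. \emph{SIAM J. Comput.}, 18:792--810, 1989.

\bibitem{FR} R.~W. Floyd and R.~L. Rivest. Expected time bounds for selection. \emph{Commun. ACM}, 18:165--172, 1975.

\bibitem{FJ} G.~N. Frederickson and D.~B. Johnson. Generalized selection and ranking: Sorted matrices. \emph{SIAM J. Comput.}, 13:14--30, 1984.

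\bibitem{Fr} M.~L. Fredman. How good is the information theory bound in sorting? \emph{Theoret. Comput. Sci.}, 1:355--361, 1976.

\bibitem{Go} M.~T. Goodrich. Geometric partitioning made easier, even in parallel. In \emph{Proc. 9th Symposium on Computational Geometry}, pages 73--82, 1993.

\bibitem{KS} M.~J. Katz and M.~Sharir. An expander-based approach to geometric optimization. \emph{SIAM J. Comput.}, 26:1384--1408, 1997.

\bibitem{Li} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.

\bibitem{Ma93} J.~Matou\v sek. Range searching with efficient hierarchical cuttings. \emph{Discrete Comput. Geom.}, 10:157--182, 1993.

\bibitem{Ma95} J.~Matou\v sek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. Syst. Sci.}, 50:203--208, 1995.

\bibitem{MP} J.~I. Munro and M.~S. Paterson. Selection and sorting with limited storage. \emph{Theoret. Comput. Sci.}, 12:315--323, 1980.

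\bibitem{PR} R.~Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris}, 316:573--577, 1993.

\bibitem{Wa23} H.~Wang. Unit-disk range searching and applications. \emph{J. Comput. Geom.}, 14:343--394, 2023. arXiv:2204.08992.

\bibitem{Wa26} H.~Wang. Deterministic distance selection in $O(n^{4/3})$ time. arXiv:2610.10780, 2026.

\bibitem{WZ} H.~Wang and Y.~Zhao. Improved algorithms for distance selection and related problems. \emph{Algorithmica}, 87:908--929, 2025.

\bibitem{War} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\bibitem{Yap} C.-K. Yap. Symbolic treatment of geometric degeneracies. \emph{J. Symbolic Comput.}, 10:349--370, 1990.

\end{thebibliography}

\end{document}
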